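\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\vr}[1]{\mathbf{#1}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cov}{\rightsquigarrow}
\newcommand{\vass}{\textsc{vass}\xspace}
\newcommand{\para}[1]{\paragraph{#1.}}

\title{Reachability in Transitive Data VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in vector addition systems with states (\vass) whose tokens carry data has
recently been shown undecidable. Kami\'nski and Lasota proved that symmetry can restore
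decidability, but in their subclass every data value carries a single counter.
We prove that reachability is decidable when data values carry any number of counters,
provided that these are permuted, independently for each value, by a \emph{transitive} group.
In consequence, the problem is decidable for every transitive group of finitary permutations
with finitely many orbits on pairs.
This contrasts with finite degree, where transitivity does not lower the complexity significantly,
and with ordered data, where we show undecidability for one counter per value.
The proof turns a run in an arbitrary model of Peano arithmetic into a genuine run.
\end{abstract}

\section{Introduction}

The reachability problem for vector addition systems with states (\vass) is
decidable~\cite{Mayr,Kosaraju,Lambert} and Ackermann-complete~\cite{LS19,CO21,L21}.
In \emph{data \vass}, or Petri nets with unordered data~\cite{LNORW}, tokens carry \emph{atoms}
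from an infinite set, and transitions compare atoms for equality.
Several relatives of reachability are decidable in this model: coverability~\cite{LNORW},
continuous reachability~\cite{GSAH}, bi-reachability~\cite{KL24} and integer
reachability~\cite{GKL}. Reachability itself was open for a long time,
and a recent preprint proves it undecidable~\cite{Shuffles}.
The question is now which data \vass have decidable exact reachability.

\para{Symmetric data \vass}
Kami\'nski and Lasota~\cite{KL} approach data \vass through symmetry.
For a group $G$ of permutations of counters, a $G$-\vass is a \vass with a $G$-invariant
set of transitions. A data \vass with $n$ places is an $(I_n\wr S_\infty)$-\vass, where $I_n$
is the trivial group of degree $n$: every atom carries $n$ counters, and atoms are
interchangeable. They prove decidability for the larger group $S_\infty\wr I_n$.
This group separates the $n$ counters of an atom from one another, so in effect
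there are $n$ sorts of atoms with one counter each. Their proof shows that all counter values
can then be kept bounded.

We consider the groups $H\wr S_\infty$, for $H\le S_n$. They keep the counters of an
atom together, and let a transition see each atom in an arbitrary orientation from $H$.
If $H$ is cyclic, for instance, an atom is a ring of counters with no distinguished position.
Counter values cannot be kept bounded here, since a single ring of length $2n+8$
simulates an arbitrary $n$-dimensional \vass~\cite{KL}. Moreover, a run may use any number of rings.

\para{Contribution}
Our main result (Theorem~\ref{thm:main}) is that \emph{reachability in $(H\wr S_\infty)$-\vass is
decidable for every transitive group $H$}. It holds when $H$ is part of the input,
and in the presence of several sorts of atoms, of plain counters, and of read arcs.
The decidability result of~\cite{KL} is the case where all groups have degree one.
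We deduce decidability for every transitive group of finitary permutations with finitely
many orbits on pairs (Theorem~\ref{thm:finitary}).

Finite degree suggests a different answer. The transitive groups
$Z_{2n+8}\wr S_d$, where $Z_{2n+8}$ is cyclic, are as hard as \vass of dimension $(n-1)d$
(Remark~\ref{rem:finite}). This is the same growth in $d$ as the one proved in~\cite{KL}
for $I_n\wr S_d$. Yet the limit of the first family is decidable, while
the limit of the second is undecidable for large $n$.

Neither transitivity nor finitariness can be dropped. Groups $H$ with four or more orbits are undecidable
by~\cite{Shuffles}, and we prove undecidability for the transitive group of order-preserving
permutations of $\Q$ (Theorem~\ref{thm:order}). We fall short of a full classification, as we
do not settle groups $H$ with two or three orbits. We also obtain no upper complexity bound.

\para{Method and earlier work}
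Once many atoms are in use, tokens can be piled on a few of them in all orientations.
By transitivity the resulting \emph{wildcards} have all counters large, and so they can stand in for
any atom. The tokens must later be removed exactly, which calls for a decomposition in the style of
Mayr, Kosaraju and Lambert~\cite{Mayr,Kosaraju,Lambert}. The obstacle is termination.
Cutting a run exposes new atoms whose counters have to be accounted for. This raises the dimension,
and may force further cuts. We show that only certain atoms need to force cuts,
and that new atoms of this kind appear only when a well-founded rank decreases.
All other exposed atoms are turned into wildcards themselves.

To avoid explicit thresholds, we decompose a run that lives in a nonstandard model of
arithmetic. Decidability then follows from two semi-algorithms, as in Leroux's proof for plain
\vass~\cite{Leroux10}, with arithmetical proofs in place of inductive invariants.
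Several other ingredients are known. Acceleration goes back to Karp and Miller~\cite{KM}, and was
adapted to data, including the reuse of fresh atoms, in~\cite{HLLLST}. Averaging over
atoms is used in~\cite{HLT}. Our spread patterns are a variant of sunflowers~\cite{ER}.
The final assembly of a run is the classical one~\cite{Kosaraju,Lambert}.

\para{Overview}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:nonstandard} reduces the main result to a
statement about nonstandard runs. We decompose such a run in Section~\ref{sec:decomp},
create wildcards in Section~\ref{sec:wild}, and build a genuine run in Section~\ref{sec:build}.
Section~\ref{sec:other} deals with other groups, and Section~\ref{sec:final} lists open questions.

\section{Symmetric Data VASS}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. A permutation $h\in S_n$ acts on vectors by permuting coordinates.
A group $H\le S_n$ is \emph{transitive} if it has one orbit on $[n]$. In this case
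$\sum_{h\in H}h(\vr v)$ is a constant vector for every $\vr v$, whose sign is that of the sum
of the entries of $\vr v$. A permutation is \emph{finitary} if it moves finitely many points, and
$S_\infty$ is the group of finitary permutations of $\N$.

\para{Counters}
Fix a number $k$ of \emph{plain} counters and, for every \emph{sort} $s\in[m]$, a group
$H_s\le S_{n_s}$. Each sort has its own infinite set of \emph{atoms}, named by natural numbers,
and every atom of sort $s$ carries $n_s$ counters. The group
\[
G \;=\; I_k\times (H_1\wr S_\infty)\times\dots\times(H_m\wr S_\infty)
\]
fixes the plain counters, permutes the atoms of each sort, and applies an element of $H_s$
to each atom of sort $s$ independently. A \emph{configuration} consists of a state and an
assignment of natural numbers to counters, with finitely many nonzero values.
An atom is \emph{alive} if one of its counters is nonzero.

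\para{Rules and runs}
A $G$-\vass $\V$ has finitely many states and finitely many \emph{rules}.
A rule consists of a source state, a target state, vectors $\vr u_0,\vr v_0\in\N^k$,
and a finite list of \emph{slots}. A slot has a sort $s$ and two vectors
$\vr u,\vr v\in\N^{n_s}$, not both zero.
A \emph{placement} assigns to every slot an atom of its sort and an \emph{orientation}
$h\in H_s$, so that different slots get different atoms. We say that these atoms are \emph{involved}.
A rule and a placement induce \emph{steps} as follows. First $\vr u_0$ is subtracted from the plain counters,
and $h(\vr u)$ from the atom of each slot; the result must be nonnegative.
Then $\vr v_0$ and the vectors $h(\vr v)$ are added. A \emph{run} is a sequence of consecutive steps.

If $\vr u$ and $\vr v$ always have disjoint supports, rules are exactly the orbits of
transitions of a $G$-\vass in the sense of~\cite{KL}. Overlapping supports model read arcs.
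We allow them also in \emph{ordinary} \vass, by which we mean those with finitely many counters.

A slot is \emph{creating} if $\vr u=\vr 0$, and \emph{destroying} if $\vr v=\vr 0$.
An atom is \emph{born} in a step if it is alive after the step but not before, and it \emph{dies} in the
opposite case. Atoms are born only in creating slots and die only in destroying ones.
Every involved atom is alive before or after the step.
We fix a bound $N\ge1$ on the number of slots in a rule.

\para{Reachability problem}
An instance consists of $k$, the groups $H_s$, a $G$-\vass, and source and target
configurations. It asks whether there is a run from the source to the target.

\begin{theorem}\label{thm:main}
The reachability problem is decidable for instances in which all groups $H_s$ are transitive.
\end{theorem}

We fix such an instance until the end of Section~\ref{sec:build}.
Let $c$ exceed the names of all atoms alive in the source or the target. A run is \emph{thrifty} if
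every atom born in a step has name at most $c+N+\ell$, where $\ell$ is the number of
atoms of its sort alive before the step.

\begin{lemma}\label{lem:thrifty}
If there is a run from the source to the target, then there is a thrifty one.
\end{lemma}
\begin{proof}
A \emph{life} of an atom is a maximal interval in which it is alive. Every slot of every step
acts on exactly one life. Lives that contain the first or the last configuration keep their names.
We rename the others in the order of their births. Each gets the least name $\ge c$ that
is carried neither by a life of its sort present just before its birth, nor by an already renamed one born
in the same step. Lives with equal names then neither overlap nor take part in a common step,
so we obtain a run, and it is thrifty.
\end{proof}

\section{Nonstandard Runs}\label{sec:nonstandard}

Let $\varphi$ be the sentence of arithmetic which states, using the usual coding of finite sequences,
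that there is a thrifty run from the source to the target. We write $\PA$ for first-order Peano arithmetic.

\begin{theorem}\label{thm:transfer}
If $\varphi$ holds in some model of $\PA$, then there is a run from the source to the target.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We search in parallel for a run and for a proof of $\neg\varphi$ in $\PA$.
If a run exists then $\varphi$ is true in $\N$ by Lemma~\ref{lem:thrifty}, so there is no such proof.
If no run exists then $\varphi$ fails in all models of $\PA$ by Theorem~\ref{thm:transfer},
so a proof exists by G\"odel's completeness theorem.
\end{proof}

Towards Theorem~\ref{thm:transfer}, fix a model $\M$ of $\PA$ and a run $\rho$ in $\M$ that witnesses
$\varphi$. Its times, counter values and names of atoms are elements of $\M$.
The words \emph{finite} and \emph{infinite} always have their external meaning; in particular,
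an element of $\M$ is finite if it belongs to $\N$. Runs of finite length with finite values are
called \emph{genuine}.

We use only basic facts about $\M$~\cite{Kaye}.
Induction holds for properties definable with parameters. Hence a definable function attains
its maximum on an interval, and if all its values there are finite, they have a finite bound.
Bounded definable sets can be counted and summed over in $\M$, and such a set is finite
exactly when its cardinality in $\M$ is finite.

The next two lemmas carry information from $\M$ to $\N$.

\begin{lemma}\label{lem:linear}
Let $A\vr y=\vr b$ be a finite system of equations over $\Z$ with a solution $\vr y$ in $\M$.
Then it has a solution in $\Z$ that agrees with $\vr y$ on its finite coordinates.
Moreover, $A\vr y=\vr 0$ has a solution in $\N$ whose support is the set of infinite coordinates of $\vr y$.
\end{lemma}
\begin{proof}
After substituting the finite coordinates we may assume that all coordinates are infinite.
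We use two theorems of the alternative~\cite{Schrijver}.
If there is no integer solution, then some integer combination of the equations has all
coefficients divisible by some $D\geq 2$, and a right-hand side not divisible by $D$.
This is impossible in $\M$ too.
If $A\vr y=\vr 0$ has no strictly positive rational solution, then by Stiemke's theorem some integer
combination of the equations has nonnegative coefficients, not all zero.
Its left-hand side is infinite at $\vr y$ and its right-hand side is finite, a contradiction.
\end{proof}

A \emph{marking} of an ordinary \vass is a configuration with values in $\N\cup\{\omega\}$.
Let $\mu[B]$ be obtained from a marking $\mu$ by replacing $\omega$ with $B$. We write $\mu\cov\nu$ if
for every $B\in\N$ there are $B'\in\N$ and a genuine run from $\mu[B']$ to a configuration $\ge\nu[B]$
(comparable configurations have equal states).
This relation is transitive. It is preserved by increasing $\mu$, by decreasing $\nu$, by adding the same
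vector over $\N$ to both sides, and by setting $\nu$ to $\omega$ wherever $\mu$ is $\omega$.
For a configuration $x$ with values in $\M$, the marking $x^\omega$ has $\omega$ in place of all infinite values.

\begin{lemma}\label{lem:cover}
If an ordinary \vass has a run in $\M$ from $x$ to $y$, then $x^\omega\cov y^\omega$.
\end{lemma}
\begin{proof}
Fix $B$. The configurations over $\N$ from which $y^\omega[B]$ can be covered by a genuine run
form an upward closed set. By Dickson's lemma it has a finite basis.
Let $Z$ be the set of configurations over $\M$ that dominate a basis element. It is definable and contains $y$.
Suppose a step leads to a configuration above a basis element $b$. Then its source dominates
the least configuration from which the same transition covers $b$. That configuration has finite values,
so it dominates a basis element. Thus $Z$ is closed under predecessors, and $x\in Z$ by induction in $\M$.
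Hence $x^\omega[B']$ dominates a basis element for large $B'$.
\end{proof}

\section{Decomposition}\label{sec:decomp}

A \emph{segment} is the part of $\rho$ between two times $t<t'$.
In this section we cut $\rho$ into finitely many well-behaved segments.

\para{Crowds}
A time is \emph{$s$-crowded} if infinitely many atoms of sort $s$ are alive at this time.
The first and the last time of $\rho$ are not crowded, and of two consecutive times either
both are $s$-crowded or neither is. A sort $s$ is \emph{active} in a segment if the segment contains
an $s$-crowded time.

\begin{lemma}\label{lem:few}
If a sort is not active in a segment, then only finitely many of its atoms are ever alive in the segment.
\end{lemma}
\begin{proof}
The number of simultaneously alive atoms of this sort has a finite bound in the segment. Finitely many of them are
alive at the start. As $\rho$ is thrifty, the names of those born later have a finite bound.
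\end{proof}

We make no other use of thriftiness. Everything below is therefore symmetric under the reversal of time,
which exchanges $\vr u$ with $\vr v$, and births with deaths.

A \emph{period} of sort $s$ is a maximal convex set of $s$-crowded times.
A segment \emph{enters} a period if it starts before the period and contains one of its times.
It \emph{leaves} the period in the symmetric case.
A segment is \emph{$s$-fertile} if infinitely many different atoms of sort $s$ are born in it,
and \emph{$s$-mortal} if infinitely many die in it.
A segment that enters a period of sort $s$ contains a time that is not $s$-crowded followed by one that is,
and hence it is $s$-fertile. Likewise, a segment that leaves such a period is $s$-mortal.

An atom $a$ of sort $s$ is \emph{special} for a period $P$ of sort $s$ if
\begin{itemize}
\item in some segment entering $P$, only finitely many atoms of sort $s$ are born in steps not involving $a$; or
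\item in some segment leaving $P$, only finitely many atoms of sort $s$ die in steps not involving $a$.
\end{itemize}
Intuitively, every other atom can receive spare tokens when $P$ begins and get rid of them when $P$ ends.

\begin{lemma}\label{lem:special}
A period has at most $2N$ special atoms.
\end{lemma}
\begin{proof}
Suppose $N+1$ atoms satisfy the first condition. The intersection of their segments
enters $P$, so infinitely many atoms of sort $s$ are born in it. One of them is born in a step
that involves all the $N+1$ atoms, which is impossible. The second condition is symmetric.
\end{proof}

\para{Patterns}
A \emph{pattern} is a rule together with a partial map from its slots to atoms. Slots outside
the domain of the map are \emph{free}. A step \emph{matches} the pattern if it uses the rule and its placement
agrees with the map. A pattern is \emph{spread} in a segment if, for every finite set $Z$ of atoms,
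some step of the segment matches it and places all free slots outside $Z$.
A set of patterns \emph{covers} a segment if every step of the segment matches one of them.
The \emph{degree} of a finite set of patterns is the multiset of their numbers of free slots.
Degrees are well-founded under the multiset ordering.

Any finite set that covers a segment can be \emph{refined} to a covering set of spread patterns.
Indeed, if $Z$ witnesses that a pattern is not spread, we replace the pattern by all its extensions
that map one more slot into $Z$. There may be no such extensions. The new set still covers the segment and
has smaller degree, so repeating this terminates.

\para{Uniform segments}
An \emph{annotated segment} is a segment $\sigma$ with a finite covering set $\Pi$ of spread patterns
and a finite set of \emph{hard} atoms, such that:
\begin{itemize}
\item[(A1)] all atoms mentioned in $\Pi$ are hard;
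\item[(A2)] if $\sigma$ starts in a period of sort $s$ and is not $s$-fertile, or ends in a period of
sort $s$ and is not $s$-mortal, then the special atoms of this period are hard.
\end{itemize}
All other atoms are \emph{soft}. By Lemma~\ref{lem:special}, hard atoms can be chosen for any such $\Pi$.

A counter is \emph{anchored} if it is plain or belongs to a hard atom. An anchored counter is \emph{bounded}
if it is finite throughout $\sigma$. The \emph{node} of a time consists of its state and the values
of the bounded anchored counters. The \emph{edge} of a step consists of its two nodes, its rule,
and the part of its placement that falls on hard atoms. The remaining slots of the edge are \emph{open}.
The nodes and edges that occur in $\sigma$ form a finite graph.
We call $\sigma$ \emph{uniform} if every edge of this graph is taken infinitely often.

\begin{lemma}\label{lem:decomp}
The run $\rho$ can be cut into finitely many pieces, each of which is a single step or a
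uniform annotated segment.
\end{lemma}
\begin{proof}
The \emph{rank} of an annotated segment consists of the following four quantities, ordered lexicographically:
\begin{enumerate}
\item the degree of $\Pi$;
\item the number of sorts for which it is fertile, plus the number of sorts for which it is mortal;
\item the number of unbounded anchored counters;
\item the number of edges.
\end{enumerate}
We annotate $\rho$ by refining the patterns with empty maps, and proceed by induction on the rank.
Suppose $\sigma$ takes some edge only finitely often. We cut out the steps that take this edge.
It suffices to annotate each of the finitely many remaining segments $\sigma'$ so that its rank is smaller
than that of $\sigma$.

Refine $\Pi$ in $\sigma'$. Neither of the first two quantities increases. If one of them decreases,
any admissible choice of hard atoms will do.
Otherwise $\Pi$ is unchanged, and $\sigma'$ is fertile and mortal for the same sorts as $\sigma$.
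In this case we keep the hard atoms of $\sigma$. To verify (A2), let $\sigma'$ start in a period $P$ of sort $s$
and not be $s$-fertile. Then $\sigma$ is not $s$-fertile either, so it does not enter $P$.
Hence $\sigma$ starts in $P$, and the special atoms of $P$ are already hard. The other half of (A2) is symmetric.
Finally, counters bounded in $\sigma$ are bounded in $\sigma'$. Either there are more
bounded counters in $\sigma'$, or there are the same ones and $\sigma'$ has fewer edges.
\end{proof}

\begin{lemma}\label{lem:open}
The graph of a uniform segment is strongly connected. Furthermore, suppose a slot is open in some edge.
Then its sort is active and, for every finite set $Z$ of atoms, infinitely many steps place this slot outside
$Z$ and involve no soft atom of $Z$.
\end{lemma}
\begin{proof}
By induction in $\M$, the node of a later time is reachable in the graph from the node of an earlier time.
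Since every edge is taken at least twice, the graph is strongly connected.

By (A1), an open slot of a step is free in any pattern of $\Pi$ matched by this step.
The pattern is spread. Enlarging $Z$ repeatedly, we find infinitely many matching steps that place all
free slots outside $Z$, and place our slot on pairwise different atoms. Their other slots lie on hard atoms.
The sort is active by Lemma~\ref{lem:few}.
\end{proof}

\section{Wildcards}\label{sec:wild}

For every sort we introduce $N+1$ new atoms, called \emph{wildcards}, that do not occur in $\rho$.
They are soft in every segment and special for no period.

Let $\sigma$ be a uniform segment, and let $X$ be a finite set of atoms that contains its hard atoms
and the wildcards. We define an ordinary \vass $\U(\sigma,X)$. Its states are the nodes of $\sigma$,
and its counters are the plain ones and those of $X$. A transition is an edge together with an arbitrary placement
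of its open slots on soft atoms of $X$. We call these transitions \emph{regular}.
They are invariant under sort-preserving permutations of the soft atoms of $X$, and under
applying an element of $H_s$ to a soft atom of sort $s$.

An \emph{item} of $\sigma$ is an unbounded anchored counter or an active sort. Its \emph{size} at
a given time is the value of the counter, or the number of alive soft atoms of the sort.
Every item has infinite size at some time of $\sigma$.
Let $F$ be a set of items, and $t$ a time of $\sigma$ at which all items outside $F$ have finite size.
The marking $\mu_F(t)$ consists of the node of $t$ and the following values:
\begin{itemize}
\item $\omega$ on the counters in $F$, and on the wildcards of the sorts in $F$;
\item the values at time $t$, with $\omega$ for infinite ones, on the other anchored counters and on the
soft atoms of the active sorts outside $F$;
\item $0$ elsewhere.
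\end{itemize}

\begin{lemma}\label{lem:flood}
Let $\sigma$ start at time $t_0$, and let $F_0$ be the set of items of infinite size at $t_0$.
There is a finite set $X$ such that $\mu_{F_0}(t_0)\cov\mu_F(t)$ in $\U(\sigma,X)$, where $F$ is the set of
all items and $t$ is some time of $\sigma$.
\end{lemma}
\begin{proof}
We maintain a pair $(F,t)$ such that $\mu_{F_0}(t_0)\cov\mu_F(t)$ and all items outside $F$ have finite size
throughout $[t_0,t]$. We start with $(F_0,t_0)$ and show how to add an item to $F$.
Along the way we add finitely many atoms to $X$, which preserves $\cov$.

Let $J$ be the set of times $t'\ge t$ of $\sigma$ such that all items outside $F$ have finite size throughout $[t,t']$.
We first observe that for $t'\le t''$ in $J$, and for large enough $X$,
\begin{equation}\label{eq:move}
\mu_F(t')\cov\mu_F(t'').
\end{equation}
Indeed, ignore the counters in $F$ and the soft atoms of the sorts in $F$. By Lemma~\ref{lem:few},
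what remains of $\rho$ between $t'$ and $t''$ uses finitely many atoms, which we put into $X$.
Lemma~\ref{lem:cover} yields genuine runs over the remaining counters.
In these runs we place the open slots of the sorts in $F$ on wildcards.
Each run has finite length, so large initial values suffice on the counters in $F$ and on these wildcards.

Some item outside $F$ has arbitrarily large finite sizes in $J$. Otherwise all sizes in $J$ would
be at most some $B\in\N$. The first time after $t$ at which one of them exceeds $B$ would then belong to $J$, because a step changes
sizes by a bounded amount.
Fix such an item, and choose times $t_1<t_2<\cdots$ in $J$ so that its size more than doubles from each time to the next.

Finite multisets of vectors over $\N\cup\{\omega\}$ are well quasi-ordered by embedding~\cite{Higman}.
Hence there are $t'<t''$ among the chosen times and, for large enough $X$, a sort-preserving permutation $\iota$ of $X$
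that fixes hard atoms and wildcards, such that
\[
\iota(\mu)\le\mu_F(t''),\qquad\text{where }\mu=\mu_F(t').
\]
For a counter $e$, we write $\nu+e$ for the marking $\nu$ with one more token on $e$. We claim that
\begin{equation}\label{eq:gain}
\mu\cov\iota(\mu)+e
\end{equation}
holds when $e$ is the chosen item, if the item is a counter, and when $e$ is any counter of any wildcard of
sort $s$, if the item is a sort $s$.

For a counter this follows from~\eqref{eq:move}, as its value is larger at $t''$ than at $t'$.
For a sort $s$, more than twice as many of its soft atoms are alive at $t''$ as at $t'$.
So some soft atom $b$ of sort $s$ is alive at $t''$ and is zero in both $\mu$ and $\iota(\mu)$.
By~\eqref{eq:move}, the claim holds for some counter $e$ of $b$.
Now exchange $b$ with a wildcard of sort $s$, and apply an element of $H_s$ to this wildcard.
This preserves the transitions, and fixes both $\mu$ and $\iota(\mu)$. Since $H_s$ is transitive,
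$e$ can be moved in this way to any counter of any wildcard of sort $s$.

Applying powers of $\iota$ to~\eqref{eq:gain} gives $\iota^j(\mu)\cov\iota^{j+1}(\mu)+e$ for all $j$.
We compose these relations, using a number of them divisible by the order of $\iota$.
This adds arbitrarily many tokens to $\mu$ on all the counters $e$ in question.
Therefore $\mu\cov\mu_{F'}(t')$, where $F'$ is $F$ with the chosen item added.
Finally $\mu_F(t)\cov\mu$ by~\eqref{eq:move}, so we may continue with $(F',t')$.
\end{proof}

\section{Building a Genuine Run}\label{sec:build}

Fix pieces $\sigma_1,\dots,\sigma_K$ as in Lemma~\ref{lem:decomp}. Their endpoints $t_0<\dots<t_K$ are called
\emph{junctions}. If a piece is a single step, we declare the involved atoms hard.
Let $X$ be a finite set of atoms that contains:
\begin{itemize}
\item the wildcards, and the hard atoms of all pieces;
\item all atoms of sort $s$ alive at a junction that is not $s$-crowded, for every $s$;
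\item the sets given by Lemma~\ref{lem:flood} and by its time reversal, for all uniform pieces.
\end{itemize}
Let $X_0$ be $X$ without the wildcards. We are going to build a run that uses only atoms from $X$.
From now on, \emph{counter} means a plain counter or a counter of $X$.

\para{Buffers}
An atom $a\in X$ of sort $s$ is \emph{buffered} at a junction if the junction lies in a period of sort $s$
for which $a$ is not special. In particular, the wildcards of sort $s$ are buffered exactly at the
$s$-crowded junctions. The vector $\vr m_i$ assigns $\omega$ to the counters of atoms buffered at $t_i$.
To every other counter it assigns its value at $t_i$, with $\omega$ in place of an infinite value.
Thus $\vr m_0$ and $\vr m_K$ are the vectors of the source and the target.

\begin{lemma}\label{lem:soft}
Let the sort $s$ be active in a uniform piece, and let $a\in X$ be a soft atom of sort $s$.
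Then $a$ is buffered at the start of the piece, or some edge has an open creating slot of sort $s$.
Likewise, $a$ is buffered at the end, or some edge has an open destroying slot of sort $s$.
\end{lemma}
\begin{proof}
If the piece is $s$-fertile then some soft atom is born in it, necessarily in an open creating slot.
Otherwise the piece enters no period of sort $s$. As $s$ is active, the piece starts in one. By (A2),
$a$ is not special for this period. The second claim is symmetric.
\end{proof}

An atom may be hard in the piece in which its buffer has to be filled or emptied. We therefore need some more transitions.
An \emph{extra} transition of a uniform piece is an edge with a placement of its open slots, in which one slot lies
on a hard atom $a$ not otherwise involved, and the others lie on soft atoms of $X$.
We require that this slot is creating and $a$ is buffered at the end of the piece,
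or that it is destroying and $a$ is buffered at the start.
The two nodes remain those of the edge, so nodes do not record the tokens added to or removed from $a$ by this slot.
Let $\U_i$ be $\U(\sigma_i,X)$ with some extra transitions, to be chosen below.
Every run of $\U_i$ is a run of $\V$ once nodes are replaced by their states.

\para{Characteristic system}
The system has a vector of unknowns $\vr x_i$, indexed by counters, for every junction $t_i$.
It also has an unknown $f_i(\tau)$, called the \emph{weight} of $\tau$, for every uniform piece $\sigma_i$ and
every transition $\tau$ of $\U_i$. The equations are as follows, where $\eff$ denotes the effect on counters:
\begin{itemize}
\item $\vr x_i(e)=\vr m_i(e)$ whenever $\vr m_i(e)\ne\omega$;
\item $\vr x_i=\vr x_{i-1}+\eff(\sigma_i)$, if $\sigma_i$ is a single step;
\item $\vr x_i=\vr x_{i-1}+\sum_\tau f_i(\tau)\,\eff(\tau)$, and $f_i$ satisfies the flow equations of a path
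from the first to the last node of $\sigma_i$, if $\sigma_i$ is uniform.
\end{itemize}
A \emph{homogeneous solution} solves the system with all constant terms replaced by $0$.

\begin{lemma}\label{lem:system}
The extra transitions can be chosen so that:
\begin{itemize}
\item[(a)] the system has a solution in $\Z$;
\item[(b)] some rational homogeneous solution is positive on all weights, and on all $\vr x_i(e)$ with $\vr m_i(e)=\omega$;
\item[(c)] if a hard atom of a uniform piece $\sigma_i$ is buffered at the end but not at the start, then extra transitions
of $\U_i$ place some creating slot on it in every orientation; and symmetrically for destroying slots.
\end{itemize}
\end{lemma}
\begin{proof}
Merge all atoms of sort $s$ outside $X_0$ into a single \emph{pool} $*_s$, whose counters are the sums of theirs.
Every step of a uniform piece becomes a \emph{pooled transition}, that is, an edge whose open slots are placed, with
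orientations, on soft atoms of $X_0$ and on pools. A pool may receive several slots.
There are finitely many pooled transitions.
Their numbers of occurrences, together with the values at junctions, solve in $\M$ the analogues of the last two
kinds of equations. Lemma~\ref{lem:linear} gives an integer solution that keeps all finite values,
and a homogeneous solution in $\N$ that is positive exactly on the infinite ones.
By the choice of $X$, the pool $*_s$ is zero at junctions that are not $s$-crowded.
At $s$-crowded junctions it has an infinite counter.
Distinguish one wildcard $w_s$ of each sort.

\smallskip\noindent\emph{Integer solution.}
Given a pooled transition, let $\tau$ be a regular transition that moves its pooled slots to different
non-distinguished wildcards and keeps their orientations. For each pooled slot $j$, let $\tau_j$ be $\tau$ with
this slot moved to the distinguished wildcard. The formal combination
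\[
\tau+\sum_j(\tau_j-\tau)
\]
has total weight $1$ on the same edge. Its effect is that of the pooled transition, with $w_s$ in place of $*_s$.
Substituting these combinations into the pooled integer solution, and giving the value $0$ to
the non-distinguished wildcards, proves (a).

We prove (b) and (c) in four steps, which transform the pooled homogeneous solution.
We keep it nonnegative throughout. All changes in Steps 2--4 are chosen small enough for positive unknowns to stay positive.

\smallskip\noindent\emph{Step 1: averaging.}
Divide the weight of each pooled transition equally among the regular transitions obtained by
moving its pooled slots to wildcards, with arbitrary orientations.
As $H_s$ is transitive, all counters of all wildcards of sort $s$ receive equal shares of the total effect on $*_s$.
Give them also equal shares of the total value of $*_s$ at each junction.
We obtain a homogeneous solution in which every edge carries positive weight. It is positive at every junction
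on the counters that are infinite in $\rho$, and on the buffered wildcards.

We now describe an operation on this solution. Let $a\in X_0$ have sort $s$.
A slot is \emph{spare} for $a$ in a piece if it is placed on $*_s$ by a pooled transition that occurs
infinitely often in the piece and does not involve $a$. For every $h\in H_s$, Step 1 gives positive weight to a
transition that places this slot on $w_s$ with orientation $h$ and does not involve $a$.
To \emph{lend} the slot to $a$, we move weight $\varepsilon$, for every $h$, from this transition to the one that has
$a$ in place of $w_s$. The flow equations are preserved.
The effect of the piece on $a$ changes by a constant vector, and the effect on $w_s$ by the opposite vector.
The vector is positive for a creating slot, and negative for a destroying slot.

\smallskip\noindent\emph{Step 2: buffers.}
Let $P$ be a period of sort $s$ that contains a junction, and let $a\in X_0$ be an atom of sort $s$ that is not special for $P$.
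The piece that ends at the first junction in $P$ enters $P$. It is therefore not a single step, and infinitely many atoms of sort $s$
are born in its steps that do not involve $a$. So some creating slot is spare for $a$ in this piece.
Symmetrically, some destroying slot is spare for $a$ in the piece that starts at the last junction in $P$.
Lend both slots to $a$, in amounts whose effects cancel. At the junctions in $P$, raise the values of $a$
and lower those of $w_s$ accordingly; the latter are positive there.

We do this for all $P$ and $a$. Then all unknowns $\vr x_i(e)$ with $\vr m_i(e)=\omega$ are positive.
When $a$ is hard in one of the two pieces, lending produces extra transitions. These are the ones we include
in $\U_i$. If an atom is buffered at the end of a piece but not at its start, then the start lies outside the period of the end.
So the piece ends at the first junction in that period, and (c) follows.

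\smallskip\noindent\emph{Step 3: single slots on soft atoms.}
Consider a uniform piece, a slot of sort $s$ that is open in some edge, and a soft atom $a\in X_0$ of sort $s$.
By Lemma~\ref{lem:open} with $Z=X_0$, the sort is active and the slot is spare for $a$. Lend it to $a$.
If the effect on $a$ changes, we compensate as follows.

Suppose the change is positive. If $a$ is buffered at the end of the piece, we carry the excess through the remaining
junctions of that period, at the expense of $w_s$, and lend more of the destroying slot from Step 2.
Otherwise Lemma~\ref{lem:soft} provides an open destroying slot in the same piece. It is spare for $a$ by
Lemma~\ref{lem:open}, and we lend it in the amount that cancels the excess.
A negative change is compensated symmetrically, by a creating slot.
We do this for all pieces, slots and atoms as above.

\smallskip\noindent\emph{Step 4: all regular transitions.}
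Fix a uniform piece. Let $L$ be the linear span of the vectors $\eff(\tau)-\eff(\tau')$, where $\tau,\tau'$ are
transitions of positive weight over the same edge. Every sufficiently small vector of $L$ can be added to the effect of the
piece by shifting weight within such pairs.

Consider a slot $(\vr u,\vr v)$ of sort $s$ that is open in some edge, a soft atom $a\in X$ of sort $s$, and $h\in H_s$.
We claim that $L$ contains the vector
\begin{equation}\label{eq:diff}
\big(h(\vr v-\vr u)\text{ on }a\big)\;-\;\big(\vr v-\vr u\text{ on }w_s\big).
\end{equation}
Suppose $a$ is a wildcard. By Lemma~\ref{lem:open}, some pooled transition that occurs infinitely often places the slot on $*_s$.
There are enough wildcards to keep its other pooled slots off $a$ and $w_s$. So Step 1 gives two transitions of
positive weight whose effects differ by~\eqref{eq:diff}.
If $a\in X_0$, Step 3 gives two transitions of positive weight that differ only by placing the slot, with
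orientation $h$, on $a$ or on $w_s$. Together with the case $a=w_s$, this proves the claim.

It follows that $\eff(\tau)-\eff(\tau')\in L$ for \emph{any} two regular transitions over the same edge.
Given a regular $\tau$, choose a regular $\tau'$ of positive weight over the same edge.
Move a small weight from $\tau'$ to $\tau$, and cancel the change of the effect using $L$.
Doing this for all pieces and all $\tau$ proves (b).
\end{proof}

\para{Pumping}
A counter is \emph{steady} in a uniform piece if it is
\begin{itemize}
\item a bounded anchored counter that is plain, or belongs to an atom buffered at neither end; or
\item a counter of a soft atom of an inactive sort.
\end{itemize}
The open slots of transitions never touch a counter of the first kind. Along every path in $\U_i$ that starts at the
first node with the value given by $\vr m_{i-1}$, such a counter equals the value recorded in the current node.
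Since every edge occurs in $\rho$, it never blocks a transition.
By Lemma~\ref{lem:open}, counters of the second kind are not touched at all.

\begin{lemma}\label{lem:pump}
For every uniform piece $\sigma_i$ there is a cycle $\alpha_i$ in $\U_i$, at the first node, that can be executed from
$\vr m_{i-1}[B]$ for large $B$, and increases every non-steady counter that is finite in $\vr m_{i-1}$.
Symmetrically, there is a cycle $\beta_i$ at the last node that can be executed backwards from $\vr m_i[B]$ for large $B$,
and decreases every non-steady counter that is finite in $\vr m_i$.
\end{lemma}
\begin{proof}
The marking formed by the first node and $\vr m_{i-1}$ dominates the initial marking of Lemma~\ref{lem:flood}.
So it leads, in the sense of $\cov$, to a marking that has $\omega$ on all unbounded anchored counters,
on the wildcards of all active sorts, and wherever $\vr m_{i-1}$ has $\omega$.
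From there we can follow any path of the strongly connected graph, placing open slots on wildcards.

Let $a\in X_0$ be a soft atom of an active sort that is not buffered at the start.
By Lemma~\ref{lem:soft}, some edge has an open creating slot of its sort.
We take this edge repeatedly, placing the slot on $a$ in all orientations. By transitivity, this puts $\omega$ on all counters of $a$.
Once all soft atoms of active sorts have $\omega$ everywhere, the extra transitions with a creating slot on a hard atom are enabled at their nodes.
Using Lemma~\ref{lem:system}(c), we put $\omega$ in the same way on the hard atoms that are buffered only at the end.

Now all non-steady counters have value $\omega$, and we return to the first node.
The definition of $\cov$, applied to a number larger than all finite entries of $\vr m_{i-1}$, yields $\alpha_i$.
The cycle $\beta_i$ is obtained by time reversal.
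\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take the solution $(\vr x_i,f_i)$ and the homogeneous solution $(\vr y_i,g_i)$ from Lemma~\ref{lem:system}.
Scale the latter to be integral and so large that, for every uniform piece,
$g_i(\tau)$ exceeds the total number of occurrences of $\tau$ in $\alpha_i$ and $\beta_i$, and the vectors
\begin{equation}\label{eq:pos}
\vr y_{i-1}+\eff(\alpha_i)\qquad\text{and}\qquad \vr y_i-\eff(\beta_i)
\end{equation}
are at least $1$ on all non-steady counters. This is possible by Lemma~\ref{lem:system}(b) on the counters with
value $\omega$, and holds by Lemma~\ref{lem:pump} on the others.
By adding a multiple of $(\vr y_i,g_i)$ to $(\vr x_i,f_i)$, we may assume that $\vr x_i\ge\vr 0$ and that all weights $f_i(\tau)$
are positive.

By Euler's theorem, $\U_i$ has a path $\pi_i$ from the first to the last node that uses each $\tau$ exactly $f_i(\tau)$ times.
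It also has a cycle $\gamma_i$ at the first node such that $\alpha_i,\beta_i,\gamma_i$ together use each $\tau$ exactly $g_i(\tau)$ times.
We claim that for large $r$ the path
\[
\alpha_i^{\,r}\;\gamma_i^{\,r}\;\pi_i\;\beta_i^{\,r}
\]
is a run from $\vr x_{i-1}+r\vr y_{i-1}$ to $\vr x_i+r\vr y_i$. It has the right effect, and steady counters never block it.

Consider the non-steady counters. Before each copy of $\alpha_i$, those finite in $\vr m_{i-1}$ have at least their
initial values. The others have value at least $r$, by~\eqref{eq:pos} and because the values depend affinely on the number of the copy.
So $\alpha_i^{\,r}$ can be executed, and $\beta_i^{\,r}$ is symmetric.
Between copies of $\gamma_i$, the values lie on the line segment from
$\vr x_{i-1}+r(\vr y_{i-1}+\eff(\alpha_i))$ to $\vr x_{i-1}+r(\vr y_i-\eff(\beta_i))$.
They are again at least $r$, so $\gamma_i^{\,r}\pi_i$ can be executed.

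If $\sigma_i$ is a single step, it is enabled in $\vr x_{i-1}+r\vr y_{i-1}$ for large $r$, since every counter there either has its
value from $\rho$ or is at least $r$.
We concatenate all these runs for one large $r$. As $\vr y_0=\vr y_K=\vr 0$, the result leads from the source to the target.
It has finite length and uses only the finitely many atoms of $X$. It remains to give fresh finite names to the wildcards and to
the atoms with infinite names.
\end{proof}

\section{Other Groups}\label{sec:other}

We first show that Theorem~\ref{thm:main} covers an intrinsically defined class of groups.
Then we discuss its limits.

\para{Finitary groups}
The $G$-\vass over a set of counters depend only on the orbits of $G$ on finitely supported vectors,
and hence only on its orbits on finite tuples.

\begin{theorem}\label{thm:finitary}
Let $G$ be a transitive group of finitary permutations of a countably infinite set, with finitely many
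orbits on pairs. The set can be identified with $[n]\times\N$ so that $G$ has the same orbits on finite tuples as
$H\wr S_\infty$, for some transitive $H\le S_n$. In consequence, reachability in $G$-\vass is decidable.
\end{theorem}
\begin{proof}
There are finitely many $G$-invariant equivalence relations. Take one that is maximal among those with more than one class.
Its classes are finite, since some element of $G$ maps a given class to another one and thus moves all its points.
The action of $G$ on the infinite set of classes is primitive and finitary.
By the Jordan--Wielandt theorem~\cite{DM}, such an action contains all even finitary permutations. In particular, $G$
maps any finite tuple of different classes to any other of the same length.

Let $H$ be the group induced on one class by its stabiliser. It is transitive. Identify every class with this
one by means of an element of $G$. Then $G\le H\wr S_\infty$.

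Now fix different classes $\Delta_0,\dots,\Delta_\ell$. The elements of $G$ that preserve $\Delta_0$ and fix
$\Delta_1,\dots,\Delta_\ell$ pointwise induce a subgroup $H'\le H$ on $\Delta_0$.
Let $h\in H$ be induced on $\Delta_0$ by $g\in G$. Conjugate $g$ by an element that preserves $\Delta_0$ and moves
the finitely many other classes on which $g$ acts nontrivially away from $\Delta_1,\dots,\Delta_\ell$.
This shows that $H'$ contains a conjugate of $h$. A finite group is not the union of the conjugates of a proper subgroup,
so $H'=H$. Hence $G$ realises arbitrary orientations on any finite set of classes, and every element of
$H\wr S_\infty$ agrees with some element of $G$ on any given finite set.
\end{proof}

\para{Ordered data}
Let $\mathrm{Aut}(\Q)$ be the group of order-preserving permutations of $\Q$.
It is transitive and has finitely many orbits on pairs, but it is not finitary.
An $\mathrm{Aut}(\Q)$-\vass has one counter for every rational number. An orbit of vectors is a finite word of nonzero
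integers, to be added at increasing positions.
With several places, reachability over ordered data is known to be undecidable~\cite{LNORW,RF}. We show that one place is enough.

\begin{theorem}\label{thm:order}
Reachability in $\mathrm{Aut}(\Q)$-\vass is undecidable, even without plain counters and read arcs.
\end{theorem}
\begin{proof}
Consider automata with a queue over $\{1,2\}$, whose transitions $(p,a,w,q)$ remove the letter $a$ from
the front and append the word $w$. It is undecidable whether such an automaton can reach its final state with the empty queue.
We represent a queue content $z$ by counters whose nonzero values, from left to right, form the word $4\,z\,3$.
A transition $(p,a,w,q)$ becomes a transition from $p$ to $q$ with the word
\[
(-4)\;(-a)\;4\;(-3)\;w\;3 .
\]
A last transition, with the word $(-4)\,(-3)$, leads from the final state to a new state. The target is this state with the zero vector.
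As $\Q$ is dense and has no greatest element, every run of the automaton can be simulated.

Conversely, we claim that before the last transition exactly one counter, the \emph{head}, has value at least $4$, that this
value is at most $6$, and that the values to its right form a word in $\{1,2\}^*3$.
Indeed, in a step from such a configuration, $-4$ must fall on the head and $-3$ on the rightmost nonzero counter.
So $-a$ falls on a letter between them, the new head falls on a zero or on a letter further right, and $w\,3$ falls on zeros.
The old head keeps at most $2$ tokens. This proves the claim.

Call \emph{litter} the tokens to the left of the head, and those in excess of $4$ on the head. No transition removes litter,
so a run to the target never creates any. In each of its steps the letter removed is therefore the first one and equals $a$,
and the new head falls on a zero before the next letter. Such a run is a faithful simulation.
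\end{proof}

\para{Intransitive and finite groups}
We close with the two facts quoted in the introduction.

\begin{remark}\label{rem:four}\rm
By~\cite[Theorem 8]{Shuffles}, reachability is undecidable for data \vass with three places and three registers that store atoms.
Registers can be kept in a fourth place, where register $j$ contributes $2^j$ tokens on its atom. Every rule consumes
all these tokens and produces the new contents. Vectors that are constant on orbits of $H$ simulate one place per orbit.
Hence reachability in $(H\wr S_\infty)$-\vass, with read arcs, is undecidable whenever $H$ has at least four orbits.
\end{remark}

\begin{remark}\label{rem:finite}\rm
The simulation of $n$ counters under the cyclic group $Z_{2n+8}$ in~\cite{KL} uses marker tokens that force the trivial
rotation in every step. Performed in $d$ blocks at once, it reduces reachability in $(I_n\wr S_d)$-\vass to reachability in
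$(Z_{2n+8}\wr S_d)$-\vass. By~\cite{KL}, the former is at least as hard as reachability in \vass of dimension $(n-1)d$.
These reductions use transitions that involve \emph{all} $d$ atoms, which is impossible when there are infinitely many.
\end{remark}

\section{Final Remarks}\label{sec:final}

In finite degree, transitive groups can be easy or hard, as the symmetric and cyclic groups of~\cite{KL} show.
For finitary groups of infinite degree, with finitely many orbits on pairs, transitivity alone guarantees decidability.
Our proof uses it only to distribute tokens over all counters of an atom. The decomposition of
Section~\ref{sec:decomp} applies to arbitrary data \vass.

Two questions are left unanswered here. The first is the exact border between Theorem~\ref{thm:main} and Remark~\ref{rem:four}.
With two orbits, one of them may hold many atoms while the other acts as a register, and our wildcards do not handle this.
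The second is complexity. The problem of Theorem~\ref{thm:main} is Ackermann-hard, as it includes plain \vass.
Decidability implies a computable bound on the number of atoms that a run needs, but we have no estimate of this bound.

\end{document}
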